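# Division by comparison: a short proof of the Tzen–Raginsky expressiveness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tzen and Raginsky proved that if the Gaussian density ratio of a target law is efficiently approximable by neural nets, then a diffusion with a polynomial-size neural drift reaches the target to any accuracy in relative entropy. We give a short, self-contained proof. The drift is one explicit formula: shifted copies of the given net, followed by a single ReLU layer that divides by making linear comparisons. No empirical process theory is needed, and no subnetworks for gradients, reciprocals, products or clipping. The proof also removes several hypotheses.

## 1. The theorem and previous work

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $\mu=f\gamma$ be a probability measure. We write $|\cdot|$ for the Euclidean norm and $y_+=\max(y,0)$ for the ReLU.

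Nets are as in [1]. A *neuron* applies an activation function to an affine function of its inputs. A net of depth $2$ is a linear combination of neurons fed by the input variables. A net of depth $\ell+1$ is a linear combination of neurons fed by nets of depth $\ell$. The *size* is the number of neurons in the computation graph.

For a bounded net $v:\mathbb R^d\times[0,1]\to\mathbb R^d$, let $\mu_v$ be the law of $X_1$, where
$$dX_t=v(X_t,\sqrt{1-t})\,dt+dW_t,\qquad X_0=0 .$$

The assumptions of [1] are the following.

- **(A1)** $f$ is differentiable, $f$ and $\nabla f$ are $L$-Lipschitz, and $f\ge c$ for some $c\in(0,1]$.
- **(A2)** The activation $\sigma$ is differentiable. Every $L'$-Lipschitz function on $\mathbb R$ that is constant outside $[-R,R]$ is uniformly $\delta$-approximated by a constant plus a depth-2 $\sigma$-net of size at most $c_\sigma RL'/\delta$.
- **(A3)** For all $R,\delta>0$ there is a $\sigma$-net $\hat f$, of size and depth $\mathrm{poly}(1/\delta,d,L,R)$, with $|\hat f-f|\le\delta$ and $|\nabla\hat f-\nabla f|\le\delta$ on $\{|x|\le R\}$.

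The main theorem of [1] is its expressiveness theorem.

**Theorem A** ([1, Theorem 3.1]). *Assume (A1)–(A3). For every $0<\varepsilon<16L^2/c^2$ there is a net $v$ of size polynomial in $1/\varepsilon,d,L,c,1/c$, with activations in $\{\sigma,\sigma',\mathrm{ReLU}\}$, such that $\mathrm{KL}(\mu\|\mu_v)\le\varepsilon$.*

### The known proof

The proof in [1] approximates Föllmer's drift $\nabla h/h$ [2], where $h$ is a Gaussian smoothing of $f$. It has three stages.

1. It approximates $h$ and $\nabla h$ by finite averages, uniformly in space and time. This uses Orlicz norms, the Koltchinskii–Pollard entropy bound and Adamczak's concentration inequality.
2. It turns the quotient into a net. This uses the "cheap gradient principle" of automatic differentiation, two-sided bounds on the denominator, a perturbation estimate for quotients, and separate nets for reciprocals, products and clipping.
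3. It concludes with Girsanov's theorem and an exit-probability estimate.

I know of no simpler published proof. Reu, Vargas, Kerekes and Bronstein [3] follow the same route for the Ornstein–Uhlenbeck analogue. Cole and Lu [4] obtain mean-square score approximation at a fixed time from approximation of the values of $\log f$. Their hypotheses differ, and their bounds have prefactors exponential in $d$.

Huang et al. [5] and Jiao et al. [6] bound the mean-square Monte Carlo error of the drift in their analyses of sampling algorithms. Such bounds suggest a shortcut for stage 1, which we take, but they leave stage 2 in place.

The usual way to divide with ReLUs is to compose a reciprocal net with a product net [7]. A recent construction of a clipped quotient still does this, in three hidden layers [8, Appendix C.2]. Another uses a special activation function on a bounded domain [9].

## 2. What is new

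**Theorem 1.** *Let $f$ be $L$-Lipschitz with $f\ge c>0$. Let $m\ge1$ be an integer, and put*
$$K=\max(1,L/c),\qquad N=dm^2,\qquad R=mN(K+2\sqrt d).$$
*Let $\hat f$ be a net of size $M$ and depth $\ell$, with arbitrary Borel activations, such that $|\hat f-f|\le c/m^2$ on $\{|x|\le R+1\}$.*

*Then there is a net $v$ with values in $[-K,K]^d$ such that*
$$\mathrm{KL}(\mu\|\mu_v)\le \frac{10\,dK^3}{m}.$$
*It consists of shifted copies of $\hat f$ followed by one ReLU layer. Its depth is $\ell+1$ and its size is at most $(d+1)NM+2dm+1$.*

**Theorem 1 implies Theorem A.** Take $m=\lceil 10dK^3/\varepsilon\rceil$. Then $N$, $R$ and $m^2/c$ are polynomially bounded in $1/\varepsilon,d,L,1/c$. By (A3), $M$ can be taken polynomially bounded as well. ∎

This deduction does not use (A2), the differentiability of $f$, the Lipschitz bound on $\nabla f$, the gradient half of (A3), the activation $\sigma'$, or the upper limit on $\varepsilon$.

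The main simplification is Lemma 2. To locate a quotient $u/w$ with $w>0$, it suffices to test the signs of the *linear* forms $u-\lambda w$ over a grid of values $\lambda$, and one ReLU layer can do this. Its output is automatically bounded, it tolerates errors in $u$ and $w$, and it needs no upper bound on $w$. Together with a finite difference, it replaces all of stage 2.

Sums of ramps are a classical approximation device, but I have not seen them used in this way for drift or score approximation. The other ideas are known. Lemma 3 is the standard Föllmer–Girsanov computation [1, 2], reproved here. Choosing a net at random and bounding its average error is Maurey's method, as used by Barron [10].

Beyond elementary probability and calculus, the proof uses three textbook results: Itô's formula, Girsanov's theorem for bounded drifts, and the fact that taking marginals does not increase relative entropy.

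## 3. Proof of Theorem 1

### 3.1 One ReLU layer divides

Put $\delta=2K/m$ and $\lambda_k=-K+k\delta$. Let $\rho(y)=y_+-(y-\delta)_+$, which is $y$ clipped to $[0,\delta]$. Define
$$q(u,w)=-K+\sum_{k=0}^{m-1}\rho(u-\lambda_k w).$$
Since $0\le\rho\le\delta$, we have $|q|\le K$ everywhere.

**Lemma 2.** *For all $u,w\in\mathbb R$, $h\ge1$ and $|\beta|\le K$,*
$$|q(u,w)-\beta|\le\delta+|u-\beta h|+K|w-h| .$$

*Proof.* Let $\eta=|u-\beta h|+K|w-h|$. The number $u-\lambda_kw$ differs from $h(\beta-\lambda_k)$ by at most $\eta\le h\eta$, so
$$h(\beta-\eta-\lambda_k)\le u-\lambda_kw\le h(\beta+\eta-\lambda_k).$$
The function $\rho$ is nondecreasing. It also satisfies $\rho(y)\le\rho(hy)\le\rho(y+\delta)$, as one sees separately for $y\le0$ and $y>0$. Applying $\rho$ and summing over $k$ gives
$$q(\beta-\eta,1)\le q(u,w)\le q(\beta+\eta+\delta,1).$$
The sum defining $q(y,1)$ telescopes, so $q(y,1)$ is $y$ clipped to $[-K,K]$. This map is $1$-Lipschitz and fixes $\beta$, which proves the claim. ∎

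### 3.2 The exact drift

The function $\varphi=f/c$ is $K$-Lipschitz and at least $1$. With $Z\sim\gamma$, put
$$h(x,t)=\mathbb E\,\varphi(x+\sqrt{1-t}\,Z),\qquad b=\nabla h/h\quad(t<1).$$
The function $h$ is continuous on $\mathbb R^d\times[0,1]$. For $t<1$ it is smooth and solves $\partial_th+\frac12\Delta h=0$. Since $h\ge1$ and $|\nabla h|\le K$, we have $|b|\le K$. The value of a drift at $t=1$ is immaterial.

Let $P$ be Wiener measure on paths over $[0,1]$, and let $X$ be the coordinate process. We use Girsanov's theorem in the following form [11, §§3.5 and 5.3.B]. For a bounded Borel drift $a$, the equation $dX_t=a(X_t,t)\,dt+dW_t$, $X_0=0$, has a weak solution, unique in law. Its law $P_a$ satisfies
$$\log\frac{dP_a}{dP}=\int_0^1a\cdot dX_t-\frac12\int_0^1|a|^2\,dt. \tag{1}$$
Here and below, integrands are evaluated at $(X_t,t)$.

**Lemma 3.** *For bounded Borel $a$, the law $\nu$ of $X_1$ under $P_a$ satisfies*
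$$\mathrm{KL}(\mu\|\nu)\le\frac12\,\mathbb E_{P_b}\int_0^1|a-b|^2\,dt .$$

*Proof.* Under $P$, Itô's formula gives $d\log h(X_t,t)=b\cdot dX_t-\frac12|b|^2dt$ for $t<1$. Integrating, letting $t\uparrow1$ and using (1), we get
$$\frac{dP_b}{dP}=\frac{h(X_1,1)}{h(0,0)}=f(X_1).$$
So $X_1\sim\mu$ under $P_b$, and hence $\mathrm{KL}(\mu\|\nu)\le\mathrm{KL}(P_b\|P_a)$.

Under $P_b$ we have $dX_t=b\,dt+dW_t$ with $W$ a Brownian motion, and (1) gives
$$\log\frac{dP_b}{dP_a}=\int_0^1(b-a)\cdot dW_t+\frac12\int_0^1|b-a|^2\,dt .$$
The stochastic integral has mean zero because its integrand is bounded. ∎

### 3.3 The net

Given points $z_1,\dots,z_N\in\mathbb R^d$, define a finite difference and an average by
$$D_i\psi(x)=m\big(\psi(x+e_i/m)-\psi(x)\big),\qquad A\psi(x,s)=\frac1N\sum_{n=1}^N\psi(x+sz_n),$$
where $e_i$ is the $i$th basis vector. With $g=\hat f/c$, our net is
$$\boxed{\,v_i=q(AD_ig,\;Ag),\qquad i=1,\dots,d.\,} \tag{2}$$

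The arguments of $q$ are linear combinations of the $(d+1)N$ values $\hat f(x+sz_n)$ and $\hat f(x+sz_n+e_i/m)$. Each value is computed by one copy of $\hat f$, since an affine function of $(x,s)$ is absorbed into the first layer. The $d$ copies of $q$ add one layer of $2dm$ ReLUs, and one more ReLU with constant input supplies $-K$. So $v$ has the stated size, depth and range.

Let $s=\sqrt{1-t}>0$. We evaluate $v$ and the averages at $(x,s)$, and $h$ and $b$ at $(x,t)$. Suppose that $|x+sz_n|\le R$ for all $n$. Then
$$|Ag-A\varphi|\le 1/m^2,\qquad |AD_ig-AD_i\varphi|\le2/m.$$
Apply Lemma 2 with $\beta=b_i$, so that $\beta h=\partial_ih$. Since $\delta+2/m+K/m^2\le5K/m$, we obtain
$$|v_i-b_i|\le\frac{5K}m+|AD_i\varphi-D_ih|+K|A\varphi-h|+|D_ih-\partial_ih|. \tag{3}$$

### 3.4 Random points work

Take independent $z_1,\dots,z_N\sim\gamma$, $X\sim P_b$ and $T$ uniform on $(0,1)$. Evaluate everything at $x=X_T$, $t=T$ and $s=S:=\sqrt{1-T}$.

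*Leaving the ball.* Since $|b|\le K$, we have $\mathbb E|X_T+Sz_n|\le K+2\sqrt d$. By Markov's inequality and a union bound, (3) holds except with probability at most $N(K+2\sqrt d)/R=1/m$. On the exceptional event we use $|v_i-b_i|\le2K$.

*Sampling.* Given $(X_T,T)$, the quantities $AD_i\varphi$ and $A\varphi$ are averages of $N$ i.i.d. terms, with means $D_ih$ and $h$. The terms have variances at most $K^2$ and $K^2d$ respectively, because $|D_i\varphi|\le K$ and $|\varphi(x+sz)-\varphi(x)|\le K|z|$. Since $N=dm^2$,
$$\mathbb E|AD_i\varphi-D_ih|\le K/m,\qquad \mathbb E|A\varphi-h|\le K/m .$$

*Differencing.* Differentiating the Gaussian kernel gives $\partial_ih(x,t)=s^{-1}\mathbb E[Z_i\,\varphi(x+sZ)]$. This is $(K/s)$-Lipschitz in $x$, so $|D_ih-\partial_ih|\le K/(2ms)$. Since $\mathbb E[1/S]=2$,
$$\mathbb E|D_ih-\partial_ih|\le K/m .$$

Adding these contributions gives
$$\mathbb E|v_i-b_i|\le\frac{2K+5K+K+K^2+K}{m}\le\frac{10K^2}{m}.$$
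Using $|v_i-b_i|\le 2K$ once more,
$$\tfrac12\,\mathbb E|v-b|^2\le K\sum_{i=1}^d\mathbb E|v_i-b_i|\le\frac{10\,dK^3}{m}.$$
By Fubini's theorem, some fixed choice of $z_1,\dots,z_N$ therefore satisfies
$$\frac12\,\mathbb E_{P_b}\int_0^1\big|v(X_t,\sqrt{1-t})-b(X_t,t)\big|^2dt\le\frac{10\,dK^3}{m}.$$
Lemma 3 completes the proof of Theorem 1, and so of Theorem A. ∎

## 4. Two complements

Neither result in this section is needed for Theorem A.

### 4.1 The lower bound on $f$ is unnecessary

We mix the target with the Gaussian, a regularization also used in [5, §4.3].

**Corollary 4.** *Let $f\ge0$ be $L$-Lipschitz and satisfy (A3) without the condition on gradients. For every $0<\varepsilon\le1$ there is a net $v$ of size $\mathrm{poly}(1/\varepsilon,d,L)$, with activations in $\{\sigma,\mathrm{ReLU}\}$, such that $\mathrm{KL}(\mu\|\mu_v)\le\varepsilon$.*

*Proof.* Let $c=\varepsilon/4$ and $f_c=(1-c)f+c$. Apply Theorem 1 to $f_c$, using the net $(1-c)\hat f+c$. It gives a net $v$ of the required size with $\kappa:=\mathrm{KL}(f_c\gamma\|\mu_v)\le\varepsilon^2/8$.

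By (1), $\mu_v$ has a positive density $p$ with respect to $\gamma$. The inequalities $f\le f_c/(1-c)$ and $\log y\le y-1$ give, respectively,
$$f\log\frac fp\le f\log\frac1{1-c}+\frac{f_c}{1-c}\Big(\log\frac{f_c}p\Big)_+$$
and
$$f_c\Big(\log\frac{f_c}p\Big)_+\le f_c\log\frac{f_c}p+(p-f_c)_+ .$$
Pinsker's inequality states that $\int(p-f_c)_+\,d\gamma\le\sqrt{\kappa/2}$. Integrating, we conclude that
$$\mathrm{KL}(\mu\|\mu_v)\le\frac{c+\kappa+\sqrt{\kappa/2}}{1-c}\le\frac43\Big(\frac\varepsilon4+\frac\varepsilon8+\frac\varepsilon4\Big)<\varepsilon .\qquad\blacksquare$$

### 4.2 The same formula approximates the drift uniformly

On the way to Theorem A, Tzen and Raginsky approximate the drift uniformly on balls [1, Theorem 3.2]. Formula (2) gives this too.

**Proposition 5.** *Assume (A1) and (A3). Let $r\ge1$ and let $m\ge1$ be an integer. For suitable $N$, $R$, $\hat f$ and $z_1,\dots,z_N$, the net (2) has size $\mathrm{poly}(m,d,L,1/c,r)$ and satisfies*
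$$\big|v_i(x,\sqrt{1-t})-\partial_i\log h(x,t)\big|\le 10K^2/m$$
*for all $i$, all $|x|\le r$ and all $t\in[0,1]$.*

*Proof.* By (A1), each $\psi\in\{\varphi,D_1\varphi,\dots,D_d\varphi\}$ is $K$-Lipschitz, and $|D_ih-\partial_ih|\le K/m$ everywhere. The derivation of (3) now applies at $t=1$ as well.

Take the $z_n$ i.i.d. with law $\gamma$. Gaussian concentration [12, Theorem 5.6] states that a $\Lambda$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $y$ with probability at most $2e^{-y^2/(2\Lambda^2)}$. For fixed $(x,s)$, the average $A\psi$ is $(K/\sqrt N)$-Lipschitz in $(z_1,\dots,z_N)$. Hence
$$\Pr\big(|A\psi-\mathbb EA\psi|>K/m\big)\le2e^{-N/(2m^2)}.$$

By Markov's inequality, $\sum_n|z_n|\le2N\sqrt d$ with probability at least $1/2$. On that event, $A\psi-\mathbb EA\psi$ is $5K\sqrt d$-Lipschitz in $(x,s)$.

By comparison of volumes, $\{|x|\le r\}\times[0,1]$ has a $1/(5m\sqrt d)$-dense subset with at most $J=(15(r+1)m\sqrt d)^{d+1}$ points. Take $N=\lceil2m^2\log(8(d+1)J)\rceil$. A union bound over these points and the $d+1$ functions $\psi$ has total failure probability at most $1/4$.

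So some choice of the $z_n$ has $\sum_n|z_n|\le2N\sqrt d$ and $|A\psi-\mathbb EA\psi|\le2K/m$ on the whole set, for every $\psi$. Put $R=r+2N\sqrt d$, and use (A3) to choose $\hat f$ with accuracy $c/m^2$ on $\{|x|\le R+1\}$. Then (3) bounds the error by $(5K+2K+2K^2+K)/m\le10K^2/m$. ∎

The statement in [1] also requires $|v_i|\le2L/c$ everywhere. This is automatic when $L\ge c$. Otherwise, clip each output to $[-L/c,L/c]$ with two ReLUs. This cannot increase the error, since $|\partial_i\log h|\le L/c$.
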